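# Model approximations of diagram categories by a retract argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chachólski and Scherer proved that if a category with weak equivalences has a left model approximation, then so does every category of diagrams in it. Their approximation computes homotopy colimits and homotopy left Kan extensions. We give a short proof of the full theorem, for the same approximation and under the same hypotheses. The central step uses an explicit endofunctor and two applications of the lifting axiom to exhibit the relevant map as a retract of a weak equivalence.

## 1. Introduction

### The theorem

Model categories are complete and cocomplete. We do not assume functorial factorizations, cofibrant generation or properness. In a *category with weak equivalences*, the weak equivalences contain the isomorphisms and satisfy two-out-of-three. Weak equivalences of diagrams are objectwise.

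A *left model approximation* of a category with weak equivalences $\mathcal C$ is an adjunction $l:\mathcal M\rightleftarrows\mathcal C:r$, with $\mathcal M$ a model category and $l$ the left adjoint, such that:

- **(A1)** $r$ preserves weak equivalences;
- **(A2)** $l$ preserves weak equivalences between cofibrant objects;
- **(A3)** if $X$ is cofibrant and $X\to rA$ is a weak equivalence, then so is its adjoint $lX\to A$.

It is *good* for a functor $T$ out of $\mathcal C$ if $Tl$ preserves weak equivalences between cofibrant objects.

For a simplicial set $K$, let $\mathbf K$ be its category of simplices. A morphism from an $m$-simplex $\sigma$ to an $n$-simplex $\tau$ is a monotone map $\theta:[m]\to[n]$ with $\tau\theta=\sigma$. We call it a *degeneracy* if it is surjective. A diagram $\mathbf K\to\mathcal M$ is *bounded* if it sends degeneracies to isomorphisms. The bounded diagrams form a full subcategory $\mathcal B(K)$ of $\mathcal M^{\mathbf K}$.

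The simplices of the nerve $NI$ of a small category $I$ are the functors $\sigma:[m]\to I$. The *last vertex functor* $\epsilon:\mathbf{NI}\to I$ is given by
$$\epsilon(\sigma)=\sigma(m),\qquad \epsilon(\theta:\sigma\to\tau)=\tau(\theta(m)\le n).$$
It sends degeneracies to identities. (In [CS] the vertices are numbered in the opposite order.) We write $f^*$ for restriction and $f_!$ for left Kan extension along a functor $f$.

The main theorem of [CS] is the following.

**Theorem A** ([CS, Theorem 11.3]). *Let $l:\mathcal M\rightleftarrows\mathcal C:r$ be a left model approximation and let $I$ be a small category.*

1. *The adjunction*
$$l\epsilon_!:\mathcal B(NI)\rightleftarrows\mathcal C^I:\epsilon^*r$$
*is a left model approximation.*
2. *If $\mathcal C$ is cocomplete, this approximation is good for $\operatorname{colim}:\mathcal C^I\to\mathcal C$, and for $f_!:\mathcal C^I\to\mathcal C^J$ for every functor $f:I\to J$ of small categories. The total left derived functors of $\operatorname{colim}$ and $f_!$ exist.*

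The model structure in this statement comes from a companion theorem, which we also prove.

**Theorem B** ([CS, Theorem 11.2]). *Let $\mathcal M$ be a model category and $g:K\to K'$ a map of simplicial sets.*

1. *$\mathcal B(K)$ is a model category with objectwise weak equivalences and fibrations.*
2. *The functors $\operatorname{colim}:\mathcal B(K)\to\mathcal M$ and $g_!:\mathcal B(K)\to\mathcal B(K')$ are well defined and left Quillen. In particular they preserve cofibrations, acyclic cofibrations, cofibrant objects, and weak equivalences between cofibrant objects.*

### Previous proofs

The proof in [CS] runs through relative boundedness, a reduction process for simplicial maps, and relative cofibrations (§§17–20). It also uses a skeletal induction over cones (§§22–23) and an analysis of pullbacks of degeneracy maps (Appendix A). The underlying idea goes back to Anderson [A].

The other constructions of homotopy Kan extensions in arbitrary model categories that I know use different auxiliary diagram categories. They follow two routes.

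- Dwyer, Hirschhorn, Kan and Smith [DHKS, §23] and Rădulescu-Banu [RB, §9.5] use Reedy cofibrant diagrams on a category of simplices. They show that certain restrictions remain Reedy cofibrant, and compare colimits by cofinality. See [KS, §3] for a compact instance of this method.
- Cisinski [C1, C2] first develops homotopy Kan extensions for direct categories, and then extends the resulting derivator to all small categories. See also Hörmann [Hör].

These works prove more in other directions. In particular [C2] and [RB] treat categories with only cofibrations or only fibrations, to which our argument does not apply.

### What is new

The theorems are not new; the contribution is the proof. The main difficulty is (A3). We settle it in Proposition 4 by assembling all cones with a given apex into one endofunctor $\Gamma$ of $\mathcal B(NI)$ and applying the model category axioms directly. To my knowledge this argument is new.

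It removes the intermediate theory needed by each of the routes above. We use no latching objects, cofinality theorems, gluing lemmas, frames or derivators. We never have to show that a restriction of a cofibrant diagram is cofibrant. The only induction in the proof of Theorem A is the construction of factorizations in Lemma 2. Homotopy categories enter only in the final assertion about derived functors.

Several ingredients are known. For nerves, Lemma 1 is due to del Hoyo [dH, §2], and the direct category in it is Anderson's subdivision. Lemma 2 is classical [Hov, Theorem 5.1.3], and Lemma 3 is a standard adjunction argument. Coning off a chain of arrows is also a known device; see [C1, Proposition 6.6], [dH, §2] and [Hör, §2]. We prove everything we need about these.

### Facts assumed

Besides elementary category theory, we use four textbook facts. No result of [CS] is used.

- **(F1)** In a model category, (acyclic) cofibrations and (acyclic) fibrations are characterized by their lifting properties [DS, §3]. A class defined by a left lifting property is closed under coproducts, pushouts, sequential composites and retracts. Dually, (acyclic) fibrations are closed under products.
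- **(F2)** If a right adjoint between model categories preserves fibrations and acyclic fibrations, then its left adjoint is *left Quillen*: it preserves cofibrations and acyclic cofibrations. It then preserves cofibrant objects and, by Brown's lemma, weak equivalences between them [DS, §9].
- **(F3)** (Eilenberg–Zilber [GZ, II.3].) For each simplex $x$ there is a unique degeneracy $e_x:x\to\bar x$ with $\bar x$ nondegenerate.
- **(F4)** (Quillen; see [DS, §6 and Proposition 9.3].) The localization $\operatorname{Ho}\mathcal M$ of a model category is locally small. Choose acyclic fibrations $q_X:QX\to X$ with $QX$ cofibrant. For each $g:X\to Y$, choose $Qg$ with $q_Y\,Qg=g\,q_X$. If a functor $H$ on $\mathcal M$ inverts weak equivalences between cofibrant objects, then $HQ$ is a functor, and it inverts all weak equivalences.

## 2. The model structure

A small category is *direct* if its objects have degrees in $\mathbb N$ and every nonidentity morphism raises the degree.

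Let $S$ be the set of degeneracies of $\mathbf K$. Let $D$ be the full subcategory of $\mathbf K[S^{-1}]$ on the nondegenerate simplices.

**Lemma 1.** *The inclusion $D\to\mathbf K[S^{-1}]$ is an equivalence, and $D$ is direct, with degree given by dimension.*

*Proof.* The maps $e_x$ become isomorphisms, so the inclusion is an equivalence. A retraction onto $D$ sends $\alpha:x\to y$ to $\bar\alpha=e_y\alpha e_x^{-1}:\bar x\to\bar y$.

Let $\alpha:x\to y$ be a morphism of $\mathbf K$. If $e_y\alpha$ is surjective, then it equals $e_x$ by (F3), so $\bar\alpha$ is an identity. This holds in particular for $\alpha\in S$. If $e_y\alpha$ is not surjective, then $x$ maps by a degeneracy to a proper face of $\bar y$, so $\dim\bar x<\dim\bar y$.

Every morphism of $D$ is a composite of morphisms of $\mathbf K$ and inverses of elements of $S$. Applying the retraction writes it as a composite of identities and morphisms that raise dimension. ∎

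**Lemma 2.** *If $D$ is direct, then $\mathcal M^D$ is a model category with objectwise weak equivalences and fibrations.*

*Proof.* Define cofibrations by the left lifting property against acyclic fibrations. Only the factorizations and the other lifting axiom need proof.

Let $(\mathcal L,\mathcal R)$ be either (cofibrations, acyclic fibrations) or (acyclic cofibrations, fibrations) in $\mathcal M$. Evaluation at $d$ has the left adjoint $P_dX=\coprod_{D(d,-)}X$.

Given $F\to G$, put $F_0=F$. Having constructed $F_n\to G$, choose for each $d$ of degree $n$ an $(\mathcal L,\mathcal R)$-factorization $F_n(d)\to Z_d\to G(d)$. Define $F_{n+1}\to G$ by taking the pushout of
$$F_n\longleftarrow\coprod_{\deg d=n}P_d\,F_n(d)\longrightarrow\coprod_{\deg d=n}P_d\,Z_d .$$
Since $D$ is direct, this step changes nothing in degrees below $n$, and $F_{n+1}(d)=Z_d$ in degree $n$. So $F_\infty=\operatorname{colim}F_n$ satisfies $F_\infty(d)=Z_d$ for every $d$.

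We obtain a factorization $F\xrightarrow{\lambda}F_\infty\xrightarrow{\rho}G$ with $\rho$ objectwise in $\mathcal R$. By (F1) and adjunction, $\lambda$ is objectwise in $\mathcal L$ and lifts against every map that is objectwise in $\mathcal R$. This gives both required factorizations.

Finally, factor an acyclic cofibration $g$ as $\rho\lambda$ using the second choice of $(\mathcal L,\mathcal R)$. Then $\rho$ is an acyclic fibration by two-out-of-three, so $g$ lifts against $\rho$. Hence $g$ is a retract of $\lambda$ and lifts against all fibrations. ∎

**Proof of Theorem B(1).** By Lemma 1, $\mathcal B(K)\cong\mathcal M^{\mathbf K[S^{-1}]}\simeq\mathcal M^D$. This equivalence preserves and reflects objectwise weak equivalences and fibrations, because $F(x)\cong F(\bar x)$ naturally in $F$. Now apply Lemma 2. ∎

Weak equivalences and fibrations determine a model structure, so this is the model structure of [CS].

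## 3. Evaluating a Kan extension

Let $J$ be small and let $p:\mathbf K\to J$ send degeneracies to identities. Then $p^*$ takes values in bounded diagrams, and we have an adjunction $p_!:\mathcal B(K)\rightleftarrows\mathcal M^J:p^*$. Write $\eta:F\to p^*p_!F$ for its unit.

**Lemma 3.** *For each $j\in J$, the functor $L_j:\mathcal B(K)\to\mathcal M$, $L_jF=(p_!F)(j)$, is left Quillen.*

*Proof.* Evaluation at $j$ has the right adjoint $X\mapsto\prod_{J(-,j)}X$. So $L_j$ has the right adjoint
$$(R_jX)(\sigma)=\prod_{a:\,p\sigma\to j}X .$$
This functor preserves fibrations and acyclic fibrations by (F1). ∎

Explicitly, the diagram $R_jX$ acts on a morphism $\theta$ by $\mathrm{pr}_b\circ(R_jX)(\theta)=\mathrm{pr}_{b\circ p(\theta)}$. The unit $F\to R_jL_jF$ of the composite adjunction has, at $\sigma$ and $a:p\sigma\to j$, the component
$$(p_!F)(a)\circ\eta_\sigma:\;F(\sigma)\to L_jF.\tag{1}$$

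## 4. The retract argument

**Proposition 4.** *Let $F\in\mathcal B(NI)$ be cofibrant, let $A\in\mathcal M^I$, and let $\varphi:F\to\epsilon^*A$ be a weak equivalence. Then its adjoint $\psi:\epsilon_!F\to A$ is a weak equivalence.*

*Proof.* Fix $i\in I$, and write $\langle i\rangle$ for the corresponding $0$-simplex. Let $L=L_i$ and $R=R_i$ be the functors of Lemma 3 for $p=\epsilon$. We must show that $\psi_i:LF\to A(i)$ is a weak equivalence.

Factor $\varphi$ as an acyclic cofibration followed by a fibration. Since $L$ preserves acyclic cofibrations, we may replace $F$ by the middle object. So assume that $\varphi$ is an acyclic fibration.

**Step 1: the product of cones.** For $\sigma:[m]\to I$ and $a:\epsilon\sigma\to i$, let $\sigma*a$ be the $(m+1)$-simplex
$$\sigma(0)\to\cdots\to\sigma(m)\xrightarrow{\,a\,}i .$$
It has base and apex inclusions
$$\sigma\xrightarrow{\ \iota\ }\sigma*a\xleftarrow{\ \nu\ }\langle i\rangle,\qquad \epsilon(\iota)=a,\quad\epsilon(\nu)=1_i .$$

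Given $\theta:\sigma\to\tau$ and $b:\epsilon\tau\to i$, put $a=b\circ\epsilon(\theta)$. Sending apex to apex extends $\theta$ to a morphism $\theta^+:\sigma*a\to\tau*b$. This construction respects identities and composition. It satisfies
$$\theta^+\iota=\iota\theta,\qquad\theta^+\nu=\nu,\qquad\epsilon(\theta^+)=1_i ,\tag{2}$$
and $\theta^+$ is a degeneracy whenever $\theta$ is.

We can therefore define an endofunctor $\Gamma$ of $\mathcal B(NI)$ by
$$(\Gamma G)(\sigma)=\prod_{a:\,\epsilon\sigma\to i}G(\sigma*a),\qquad \mathrm{pr}_b\circ(\Gamma G)(\theta)=G(\theta^+)\circ\mathrm{pr}_{b\circ\epsilon(\theta)} .$$
Indeed, if $\theta$ is a degeneracy, then $\epsilon(\theta)$ is an identity and $(\Gamma G)(\theta)$ is a product of isomorphisms.

By the first two identities in (2), there are maps of diagrams
$$F\xrightarrow{\ u\ }\Gamma F\xleftarrow{\ v\ }R(F\langle i\rangle),\qquad \mathrm{pr}_a\circ u_\sigma=F(\iota),\quad v_\sigma=\prod_aF(\nu).$$
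By the third, $\Gamma(\epsilon^*B)=R(B(i))$ for every $B\in\mathcal M^I$.

For any map $\alpha:F\to\epsilon^*B$, naturality of $\alpha$ with respect to $\nu$ and $\iota$ gives
$$\Gamma\alpha\circ v=R(\alpha_{\langle i\rangle}),\qquad \mathrm{pr}_a\circ(\Gamma\alpha\circ u)_\sigma=B(a)\circ\alpha_\sigma .\tag{3}$$
We use this twice.

- Take $\alpha=\varphi$. Both $\Gamma\varphi$ and $R(\varphi_{\langle i\rangle})$ are objectwise products of acyclic fibrations. By (3) and two-out-of-three, **$v$ is a weak equivalence**.
- Take $\alpha=\eta$, and put $w=\Gamma\eta:\Gamma F\to RLF$. By (3) and (1), **$wv=R(\eta_{\langle i\rangle})$, and $wu$ is the unit of $L\dashv R$**.

**Step 2: two lifts.** Factor each of $v$ and $\eta_{\langle i\rangle}$ as an acyclic cofibration followed by a fibration:
$$v:\ R(F\langle i\rangle)\xrightarrow{\ \lambda\ }P\xrightarrow{\ \rho\ }\Gamma F,\qquad\quad \eta_{\langle i\rangle}:\ F\langle i\rangle\xrightarrow{\ k\ }Y\xrightarrow{\ q\ }LF .$$
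Since $v$ is a weak equivalence, $\rho$ is an acyclic fibration. Since $F$ is cofibrant, there is a map $u':F\to P$ with $\rho u'=u$.

The square
$$\begin{array}{ccc}
R(F\langle i\rangle)&\xrightarrow{\ Rk\ }&RY\\[2pt]
{\scriptstyle\lambda}\big\downarrow&&\big\downarrow{\scriptstyle Rq}\\[2pt]
P&\xrightarrow{\ w\rho\ }&RLF
\end{array}$$
commutes because $wv=R(\eta_{\langle i\rangle})$. Its left side is an acyclic cofibration and its right side is a fibration, so it has a lift $h:P\to RY$.

Now $Rq\circ hu'=w\rho u'=wu$ is the unit of $L\dashv R$. Hence the adjoint $s:LF\to Y$ of $hu'$ satisfies $qs=1$.

The maps $s$ and $q$ exhibit $\psi_i:LF\to A(i)$ as a retract of $\psi_iq:Y\to A(i)$. The latter is a weak equivalence by two-out-of-three, because $k$ is one and
$$\psi_i\,q\,k=\psi_i\,\eta_{\langle i\rangle}=\varphi_{\langle i\rangle}.$$
So $\psi_i$ is a weak equivalence. ∎

## 5. Proof of Theorem A

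**Part (1).** The adjunction is the composite of $\epsilon_!\dashv\epsilon^*$ with the objectwise adjunction $l\dashv r$. Condition (A1) is immediate.

We have $(l\epsilon_!F)(i)=l(L_iF)$. By Lemma 3 and (F2), $L_i$ preserves cofibrant objects and weak equivalences between them. So (A2) follows from (A2) for $l$.

For (A3), let $F$ be cofibrant and let $F\to\epsilon^*rA$ be a weak equivalence. By Proposition 4, each map $L_iF\to rA(i)$ is a weak equivalence. Its source is cofibrant, so its adjoint $lL_iF\to A(i)$ is a weak equivalence by (A3) for $l\dashv r$.

**Part (2).** Since $l$ preserves colimits, there are natural isomorphisms
$$(f_!\,l\,\epsilon_!F)(j)\cong l\big(((f\epsilon)_!F)(j)\big).$$
By Lemma 3 for $p=f\epsilon$, together with (F2) and (A2), the right side preserves weak equivalences between cofibrant objects. So the approximation is good for $f_!$. Taking $J$ to be the terminal category gives the statement for $\operatorname{colim}$.

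It remains to deduce that the derived functors exist, which is formal. A *left derived functor* of $T:\mathcal D\to\mathcal E$ is a natural transformation $T'\to T$ that is terminal among those whose source inverts weak equivalences. The *total* left derived functor of $f_!$ is the left derived functor of the composite $\mathcal C^I\to\mathcal C^J\to\operatorname{Ho}(\mathcal C^J)$. By what we have just proved, the next lemma shows both that $\operatorname{Ho}(\mathcal C^J)$ is locally small and that this derived functor exists.

**Lemma 5.** *Let $l:\mathcal N\rightleftarrows\mathcal D:r$ be any left model approximation.*

1. *If $T:\mathcal D\to\mathcal E$ is a functor such that $Tl$ inverts weak equivalences between cofibrant objects, then $T$ has a left derived functor.*
2. *The localization $\operatorname{Ho}\mathcal D$ is locally small.*

*Proof.* (1) Put $\tilde A=lQrA$, and let $c_A:\tilde A\to A$ be the adjoint of $q_{rA}$. It is a weak equivalence by (A3). For $g:A\to B$ we have $c_B\circ lQrg=g\,c_A$. By (F4) and (A1), $T'=TlQr$ is a functor that inverts weak equivalences. The maps $\mu_A=T(c_A)$ form a natural transformation $T'\to T$.

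Let $G$ invert weak equivalences, and let $\alpha:G\to T$ be a natural transformation. Then $\beta_A=\alpha_{\tilde A}\circ G(c_A)^{-1}$ defines a natural transformation $\beta:G\to T'$ with $\mu\beta=\alpha$.

For uniqueness, we first show that $\mu_{\tilde A}$ is invertible. The unit $QrA\to r\tilde A$ is a weak equivalence, since its composite with $r(c_A)$ is $q_{rA}$. Lift it to a weak equivalence $t:QrA\to Qr\tilde A$. Then $c_{\tilde A}\circ lt=1$, so $\mu_{\tilde A}=(Tlt)^{-1}$. Thus the equation $\mu\beta=\alpha$ determines $\beta_{\tilde A}$. Naturality along $c_A$ then determines $\beta_A$, because $G(c_A)$ is invertible.

(2) Form the localization $T:\mathcal D\to\operatorname{Ho}\mathcal D$ in a larger universe. By (A2), the construction in (1) applies to $T$, and now $\mu$ is an isomorphism. Both $r$ and $TlQ$ descend to the localizations, and their composite is isomorphic to the identity of $\operatorname{Ho}\mathcal D$. Hence $\operatorname{Ho}\mathcal D\to\operatorname{Ho}\mathcal N$ is faithful, and (F4) gives the claim. ∎

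This completes the proof of Theorem A. ∎

The approximation is natural in $I$: since $\epsilon\circ Nf=f\circ\epsilon$, the functors $\epsilon^*r$ commute with restriction. Passing to opposite categories gives the corresponding theorem for right model approximations, homotopy limits and homotopy right Kan extensions.

## 6. Proof of Theorem B(2)

Nothing in this section was used for Theorem A.

**Lemma 6.** *If $g:K\to K'$ is a simplicial map and $F\in\mathcal B(K)$, then $g_!F$ is bounded.*

*Proof.* The object $(g_!F)(\tau)$ is the colimit of the objects $F(x)$ over the pairs $(x,\;t:gx\to\tau)$. Denote the maps into this colimit by $\kappa_{x,t}$.

Let $s:\tau\to\sigma$ be a degeneracy, and let $d:\sigma\to\tau$ be its largest section, $d(c)=\max s^{-1}(c)$. Then $sd=1$, and $ds\ge1$ pointwise. It suffices to show that $(g_!F)(ds)=1$. Equivalently, we must show $\kappa_{x,t'}=\kappa_{x,t}$ for all $(x,t)$, where $t'=dst$.

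Let $n=\dim x$. Since $t\le t'$, the following sequences define monotone maps:
$$t_j=\big(t(0),\dots,t(j-1),\,t'(j),\dots,t'(n)\big)\qquad(0\le j\le n+1),$$
$$h_j=\big(t(0),\dots,t(j),\,t'(j),\dots,t'(n)\big)\qquad(0\le j\le n).$$
Let $\pi_j:[n+1]\to[n]$ be the surjection that repeats $j$. Let $\delta_j$ and $\delta_{j+1}$ be its sections omitting $j$ and $j+1$ respectively. Then $h_j\delta_j=t_j$ and $h_j\delta_{j+1}=t_{j+1}$.

From $st'=st$ we get $sh_j=st\pi_j$. Since $\tau=\sigma s$, it follows that $h_j$ is a morphism $g(x\pi_j)\to\tau$. Boundedness gives $F(\delta_j)=F(\pi_j)^{-1}=F(\delta_{j+1})$ as maps $F(x)\to F(x\pi_j)$. Therefore
$$\kappa_{x,t_j}=\kappa_{x\pi_j,h_j}\circ F(\delta_j)=\kappa_{x\pi_j,h_j}\circ F(\delta_{j+1})=\kappa_{x,t_{j+1}} .$$
As $t_0=t'$ and $t_{n+1}=t$, the lemma follows. ∎

Thus $g_!:\mathcal B(K)\to\mathcal B(K')$ is defined and has the right adjoint $g^*$. The right adjoint of $\operatorname{colim}:\mathcal B(K)\to\mathcal M$ is the constant diagram functor. Both right adjoints preserve objectwise fibrations and acyclic fibrations, so (F2) proves Theorem B(2). ∎

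**Remark.** If one wants only *some* natural approximation with the properties in Theorem A, then Lemma 1 can be dropped too. Replace $\mathbf{NI}$ by its subcategory of all simplices and injective morphisms, which is the indexing category of [RB]. Replace $\mathcal B(NI)$ by the category of all diagrams on it. This indexing category is direct by dimension, so Lemma 2 applies. Sections 3–5 go through unchanged, because $\iota$ and $\nu$ are injective and $\theta^+$ is injective whenever $\theta$ is.
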